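# Negative Schwarzian derivative near the critical value: a short proof

Claude

*Autonomous unpublished manuscript*

## Abstract

Kozlovski proved that if a $C^3$ unimodal map has a nonflat nonperiodic critical point, then every iterate has negative Schwarzian derivative at the points which it sends close to the critical value. We give a short proof of this theorem from first principles. It uses neither the absence of wandering intervals nor cross-ratio estimates, and the real bounds it needs are proved along the way. The main point is that an estimate with a fixed, possibly large, constant is enough, provided it holds at infinitely many scales.

## 1. Introduction

The Schwarzian derivative of an iterate of a unimodal map is a sum of terms, one for each point of an orbit. Points near the critical point contribute negative terms, while the others may contribute positive ones. Kozlovski [Koz] showed that the negative terms prevail whenever the orbit ends close enough to the critical value. This is what makes the theory of maps with negative Schwarzian derivative applicable to general smooth maps.

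His proof has two substantial ingredients. The first is the real bounds: branches of the first entry map to suitable small intervals extend over a definite neighborhood of their range. They are obtained from cross-ratio estimates and a study of high, low and central returns and of renormalization. The second is the theorem that there are no wandering intervals. It makes the positive terms small in comparison with the last negative term. A critical point attracted by a periodic orbit is treated separately.

The purpose of this paper is to remove the second ingredient and to shorten the first. We do not show that the positive terms are small at any one scale. We only bound them by a fixed multiple of what the visits to a neighborhood of the critical point contribute at the scale of that neighborhood. Adding these bounds over $m$ separated scales uses each negative term essentially once and gains a factor $m$. The real bounds then come from a single lemma, which says that an image of a symmetric interval cannot lie in a thin collar around that interval. No result from the literature is used in the proofs.

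The Schwarzian derivative was brought into interval dynamics by Singer [Sin]. The absence of wandering intervals goes back to Guckenheimer [Guc]; for smooth maps see [MMS] and [dMvS]. Nice intervals and the real bounds for unimodal maps with negative Schwarzian derivative are due to Martens [Mar], and [Koz] extends the bounds to smooth maps. Sections 4 and 5 are a shortened form of their arguments, and we indicate there what is borrowed. Graczyk, Sands and Świątek [GSS] proved a variant of the theorem near the critical point, quoting both ingredients above. Van Strien and Vargas [SV] treated multimodal maps, Todd [Tod] obtained cross-ratio estimates for $C^{2+\eta}$ maps, and Kozlovski and Sands [KS] considered Schwarzian derivatives of higher order. I have not seen the summation over scales used for this purpose. Its nearest precedent is the last paragraph of [Koz, §9], where, for an attracted critical point, a bounded sum is beaten by one very large negative term.

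## 2. Schwarzian derivative and the Koebe principle

Where $Df\ne0$, the Schwarzian derivative of $f$ is
$$Sf=\frac{D^3f}{Df}-\frac32\left(\frac{D^2f}{Df}\right)^2 .$$
It satisfies $S(h_2\circ h_1)=(Sh_2\circ h_1)(Dh_1)^2+Sh_1$.

Throughout, $X$ is a compact interval and $f:X\to X$ is a $C^3$ *unimodal* map: it has exactly one critical point $c$, which is an interior turning point. As in [Koz], we assume that $c$ is *nonflat*. This means that near $c$
$$f(x)=f(c)\pm|\phi(x)|^\alpha,\tag{1}$$
where $\alpha\ge2$ and $\phi$ is a local $C^3$ diffeomorphism with $\phi(c)=0$. (Only $\alpha>1$ will be used.)

We first make the map even. The formula $\phi(x)=\operatorname{sign}(x-c)\,|f(x)-f(c)|^{1/\alpha}$ defines a $C^3$ diffeomorphism on all of $X$, for which (1) holds everywhere. Extend it to a $C^3$ diffeomorphism of $\mathbf R$ which is affine near $+\infty$ and near $-\infty$, and put
$$\psi(u)=\phi(f(c)\pm u),\qquad g(y)=\psi(|y|^\alpha).$$
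Then $g:\mathbf R\to\mathbf R$ is even, its only critical point is $0$, and $\phi\circ f=g\circ\phi$ on $X$. The functions $D\psi$, $1/D\psi$ and $D^2\psi$ are bounded. Since $\alpha>1$, we can fix $R$ such that $|g(y)|\ge|y|$ whenever $|y|\ge R$. Thus every point whose orbit meets $(-R,R)$ belongs to $(-R,R)$.

The *$\tau$-scaled neighborhood* of a bounded interval $I$ is the closed interval obtained by adding a segment of length $\tau|I|$ at each end of $I$. The following form of the Koebe principle is known; compare [dMvS, Ch. IV, §3] and [GSS, Proposition 1]. For $g$ it has a short direct proof.

**Lemma 2.1** (the Koebe principle). *For every $\tau>0$ there is $K=K(\tau)$ with the following property. Let $I\subset M$ be intervals such that $g^n$ maps $M$ diffeomorphically onto the $\tau$-scaled neighborhood of $g^n(I)$. Suppose that $I,g(I),\dots,g^n(I)$ are pairwise disjoint subsets of $(-R,R)$. Then*

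- *$|Dg^n(y)|\le K|Dg^n(x)|$ for all $x,y\in\overline I$;*
- *$M$ contains the $1/K$-scaled neighborhood of $I$.*

◁ For a diffeomorphism $h$ and $x\ne a$ put
$$\Phi_h(a,x)=|Dh(x)|\left(\frac{x-a}{h(x)-h(a)}\right)^2 .$$
This quantity obeys the chain rule $\Phi_{h_2\circ h_1}(a,x)=\Phi_{h_2}(h_1(a),h_1(x))\,\Phi_{h_1}(a,x)$. For $P(y)=|y|^\alpha$ we have
$$\Phi_P(a,ae^{2u})=\alpha|a|^{1-\alpha}\left(\frac{\sinh u}{\sinh\alpha u}\right)^2,$$
which decreases with $|u|$ because $u\coth u$ increases with $|u|$. For $\psi$, the function
$$\log\Phi_\psi(a,x)=\log|D\psi(x)|-2\log\int_0^1|D\psi(a+\theta(x-a))|\,d\theta$$
is Lipschitz in $x$, uniformly in $a$. As $\psi^{-1}$ is also Lipschitz, there is a constant $C_1$ such that
$$\Phi_g(a,y)\le e^{C_1|g(y)-g(x)|}\,\Phi_g(a,x)$$
whenever $a,x,y$ lie on the same side of $0$ and $x$ is between $a$ and $y$.

Take distinct $x,y\in\overline I$, and let $a$ be the endpoint of $M$ for which $x$ is between $a$ and $y$. Multiplying along the orbit and using disjointness, we get $\Phi_{g^n}(a,y)\le e^{2RC_1}\Phi_{g^n}(a,x)$. Moreover, $|g^n(y)-g^n(a)|\le(1+1/\tau)|g^n(x)-g^n(a)|$. Hence
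$$\frac{|Dg^n(y)|}{|Dg^n(x)|}\le K\left(\frac{x-a}{y-a}\right)^2\le K,\qquad K=e^{2RC_1}(1+1/\tau)^2.$$
This is the first assertion. It shows that the left side is also at least $1/K$, so $|x-a|\ge|y-a|/K$. Taking for $x,y$ the endpoints of $I$, in both orders, gives the second assertion. ▷

## 3. How the Schwarzian derivative becomes negative

We will prove the main result of [Koz].

**Theorem A** (Kozlovski). *Suppose that the critical point $c$ of a $C^3$ unimodal map $f:X\to X$ is nonflat and not periodic. Then $f(c)$ has a neighborhood $Z$ such that $Sf^n(x)<0$ for all $x\in X$ and $n>0$ with $f^n(x)\in Z$.*

As usual, the inequality refers to the points where $Sf^n$ is defined, that is, where $Df^n(x)\neq0$. Nothing is assumed about attracting or neutral periodic orbits. Theorems B and C of [Koz] are derived from this theorem in §10 of that paper, and we do not repeat the derivation.

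Until Section 7 we work with $g$. Put $c_k=g^k(0)$; by assumption $c_k\ne0$ for all $k\ge1$. The critical point is *recurrent* if $\inf_{k\ge1}|c_k|=0$. We write $T_s=(-s,s)$. For $0<s\le R$, the interval $T_s$ is *nice* if $|g^k(s)|\ge s$ for all $k\ge1$. Since $g$ is even, this says that neither endpoint of $T_s$ ever enters $T_s$.

## 4. Nice intervals and their branches

Both lemmas of this section are standard; see [Mar, §2] and [GSS, §3].

**Lemma 4.1.** *There are arbitrarily small nice intervals.*

◁ Let $0<r\le R$. If $T_r$ is not nice, then $|g^k(r)|<r$ for some $k\geq1$, while $|g^k(0)|>0$. So $|g^k(p)|=p$ for some $p\in(0,r)$. As $g$ is even, the point $g^k(p)=\pm p$ is periodic. Its orbit avoids $0$, since $0$ is not periodic. If $s$ is the least modulus of a point of this orbit, then $T_s$ is nice and $s<r$. ▷

**Lemma 4.2.** *Let $T$ be nice, and let $n\ge0$ be the first time at which the orbit of a point $y$ is in $T$. Then $y$ lies in an open interval $V$ such that $g^n:V\to T$ is a diffeomorphism and $V,g(V),\dots,g^n(V)=T$ are pairwise disjoint subsets of $(-R,R)$.*

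◁ Let $V$ be the component of $g^{-n}(T)$ containing $y$. The intervals $g^j(V)$, $j\le n$, lie in $(-R,R)$ by the choice of $R$. For $j<n$, the interval $g^j(V)$ contains no endpoint of $T$, because $T$ is nice, and it contains the point $g^j(y)\notin T$. So it is disjoint from $T$, and in particular avoids $0$. Thus $g^n$ is a diffeomorphism on $V$. It sends $\partial V$ into $\partial T$, so $g^n(V)=T$. If $g^i(V)$ met $g^j(V)$ with $i<j\le n$, then $g^{n-j+i}(V)$ would meet $T$, which we have just excluded. ▷

We call $g^n:V\to T$ a *branch* of the first entry map to $T$.

## 5. Space around the branches

A nice interval $T_s$ will be called *$\tau$-good* if every branch $g^n:V\to T_s$ extends to a diffeomorphism $g^n:M\to\overline T_{(1+\tau)s}$, where $M\supset V$ is an interval. In this section we find arbitrarily small $\tau$-good intervals with a fixed $\tau$.

Given $s$, we write
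$$A_k=g^k\big((0,s)\big),\qquad k\ge1.$$
The first lemma records an observation used in [Mar, §3] and [Koz, §7]: there is always room for one of these intervals beside the range of a branch.

**Lemma 5.1.** *Let $I$ be a bounded open interval such that $g^j(I)\cap T_s=\emptyset$ for $0\le j<n$, and let $H\supset\overline I$ be the maximal interval on which $Dg^n\ne0$. Let $L$ be one of the two components of $g^n(H)\setminus g^n(I)$. If $L$ is bounded, then there is $k$ with $1\le k\le n$ such that $c_k$ is an endpoint of $g^n(H)$, $c_k\in\overline L$, $A_k\subset L$, and $Dg^k\neq0$ on $(0,s)$.*

◁ We have $L=g^n(L')$ for a component $L'$ of $H\setminus I$. It is bounded, since $|g^n(y)|\to\infty$ as $|y|\to\infty$. Its outer endpoint is a critical point of $g^n$, so $g^{n-k}$ sends this endpoint to $0$ for some $1\le k\le n$. The interval $g^{n-k}(L')$ therefore joins $0$ to a point outside $T_s$, and contains $(0,s)$ or $(-s,0)$. Apply $g^k$ and use that $g$ is even. ▷

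We will also use the following remark.

$(*)$ *If $g^k(\overline T_r)\subset\overline T_r$ and none of $g(\overline T_r),\dots,g^k(\overline T_r)$ contains $0$, then $0$ is not recurrent.*

Indeed, the union of these $k$ intervals is compact, is forward invariant, contains $c_1$ and avoids $0$.

The next lemma is a local version of the smallest interval argument of [Mar, Proposition 3.5] and [Koz, Lemma 7.2]. Instead of the shortest interval of an orbit, we take the first one which lies well inside a given collar. This one statement will serve for both high and low returns.

**Lemma 5.2.** *Suppose that $0$ is recurrent. There is $\tau\in(0,1)$, independent of $s$ and $k$, such that if $A_1,\dots,A_k$ are pairwise disjoint subsets of $(-R,R)\setminus T_s$, then $A_k\not\subset\overline T_{(1+\tau)s}$.*

◁ Choose $\tau\in(0,1)$ so small that
$$\frac{\sup|D\psi|}{\inf|D\psi|}\,\big((1+2\tau)^\alpha-1\big)\le\frac1{K(1/2)},\tag{2}$$
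and suppose that $A_k\subset\overline T_{(1+\tau)s}$. Put
$$r=(1+2\tau)s,\qquad G=\{y:(1-\tau)s\le|y|\le r\},$$
and let $A_j^*$ denote the $1$-scaled neighborhood of $A_j$. Then $|A_k|\le\tau s$ and $A_k^*\subset G$. Let $m\le k$ be the least index with $A_m^*\subset G$.

Apply Lemma 5.1 with $I=A_1$ and $n=m-1$. If a component of $g^{m-1}(H)\setminus A_m$ had length at most $|A_m|/2$, it would contain some $A_j$ with $j<m$. Then $A_j^*\subset A_m^*\subset G$, contrary to the choice of $m$. Hence $g^{m-1}$ maps an interval $M\supset A_1$ diffeomorphically onto the $1/2$-scaled neighborhood of $A_m$.

By Lemma 2.1, $M$ contains the $1/K(1/2)$-scaled neighborhood of $A_1=\psi((0,s^\alpha))$. By (2), it therefore contains $\psi([0,r^\alpha])=g(\overline T_r)$. It follows that $0\notin g^j(\overline T_r)$ for $1\le j<m$, and that
$$g^m(\overline T_r)\subset A_m^*\subset G\subset\overline T_r\setminus\{0\}.$$
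This contradicts $(*)$. ▷

**Lemma 5.3** (real bounds). *For some $\tau>0$ there are arbitrarily small $\tau$-good intervals.*

◁ If $0$ is not recurrent, then every nice $T_s$ with $2s<\inf_{k\ge1}|c_k|$ is $1$-good. Indeed, by Lemma 5.1 the finite endpoints of $g^n(H)$ are among the points $c_k$.

Let $0$ be recurrent, and take $\tau$ from Lemma 5.2. We choose the interval as in the proof of [Mar, Theorem 3.2]. Start with any nice interval $T$, and let $N\ge1$ be minimal with $c_N\in T$. Niceness is a closed condition, so there is a least $t\ge|c_N|$ for which $T_t$ is nice, and $T_t\subset T$. In fact $t>|c_N|$, because the orbit of $c_N$ comes arbitrarily close to $0$. Thus $c_1$ lies in the domain of a branch $g^{N-1}:V\to T_t$. Define $s$ by $T_s=g^{-1}(V)$.

Since $g^N(T_s)\subset T_t$ and $g^N(t)\notin T_t$, we have $s\le t$. Since $g(s)\in\partial V$, we have
$$|g^N(s)|=t,\qquad |g^j(s)|\ge t\quad\text{for all }j\ge1.\tag{3}$$
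In particular $T_s$ is nice. The intervals $A_j\subset g^{j-1}(V)$, $1\le j\le N$, are pairwise disjoint subsets of $(-R,R)$, and those with $j<N$ are disjoint from $T_t$.

We claim that $T_s$ is $\tau$-good. Otherwise Lemma 5.1, applied to a branch which does not extend, gives $k$ such that
$$A_k\subset\overline T_{(1+\tau)s}\setminus T_s\qquad\text{and}\qquad Dg^k\ne0\ \text{ on }(0,s).$$
Lemma 5.2 excludes $k\le N$. So $k>N$, and therefore $0\notin A_N$. The endpoints of $A_N$ are $c_N$ and $\pm t$, which gives
$$g^N(\overline T_s)=\overline{A_N}\subset\{y:|c_N|\le|y|\le t\}.$$
By $(*)$ we cannot have $s=t$. Hence $s<|c_N|$, by the minimality of $t$. On the other hand, (3) gives $t\le|g^k(s)|\le(1+\tau)s$. Thus $A_N\subset\overline T_{(1+\tau)s}\setminus T_s$, contradicting Lemma 5.2.

So $T_s\subset T$ is $\tau$-good, and $T$ can be taken arbitrarily small by Lemma 4.1. ▷

## 6. Derivative estimate at many scales

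Fix $\tau$ as in Lemma 5.3. For an orbit $y_i=g^i(y_0)$ we write $\ell_i=|Dg^i(y_0)|$.

**Lemma 6.1.** *There is a constant $C_2$ such that if $T_s$ is $\tau$-good and $y_n\in T_s$, then*
$$\sum_{i=0}^n\ell_i^2\ \le\ \frac{C_2}{s^2}\sum_{\substack{0\le i\le n\\ y_i\in T_s}}\ell_i^2 .$$

◁ Cut $\{0,\dots,n\}$ after each visit of the orbit to $T_s$. In a resulting block $\{p,\dots,q\}$, only $y_q$ belongs to $T_s$. So $y_p$ lies in the domain of a branch $g^{q-p}:V\to T_s$. For $p\le i\le q$ put $V_i=g^{i-p}(V)$.

Each map $g^{q-i}:V_i\to T_s$ extends to a diffeomorphism onto the $\tau/2$-scaled neighborhood of $T_s$. Lemma 2.1 and the mean value theorem give $|Dg^{q-i}(y_i)|\ge 2s/(K|V_i|)$, where $K=K(\tau/2)$. Hence $\ell_i\le K|V_i|\,\ell_q/(2s)$. The intervals $V_i$ are disjoint subsets of $(-R,R)$, so
$$\sum_{i=p}^q\ell_i^2\le\Big(\sum_{i=p}^q\ell_i\Big)^2\le\frac{K^2R^2}{s^2}\,\ell_q^2 .$$
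Now sum over the blocks. ▷

The constant $C_2$ may be large. The next lemma makes its size irrelevant, and replaces the theorem on wandering intervals.

**Lemma 6.2.** *For every integer $m\ge1$ there is $\delta>0$ such that if $y_0,\dots,y_n$ are nonzero and $|y_n|<\delta$, then*
$$\sum_{i=0}^n\frac{\ell_i^2}{y_i^2}\ \ge\ \frac m{2C_2}\sum_{i=0}^n\ell_i^2 .$$

◁ Choose $\tau$-good intervals $T_{s_1},\dots,T_{s_m}$ with $s_{j+1}\le s_j/2$, and let $\delta=s_m$. Lemma 6.1 applies to each of them. Adding the $m$ inequalities, we obtain
$$m\sum_{i=0}^n\ell_i^2\le C_2\sum_{i=0}^n\ell_i^2\sum_{j:\,s_j>|y_i|}\frac1{s_j^2}.$$
The inner sum is at most $y_i^{-2}\,(1+\frac14+\frac1{16}+\cdots)<2y_i^{-2}$. ▷

## 7. The Schwarzian derivative of the iterates

*Proof of Theorem A.* The Schwarzian derivative of $|y|^\alpha$ is $-\beta/y^2$, where $\beta=(\alpha^2-1)/2>0$. So (1) gives, on $X\setminus\{c\}$,
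$$Sf=S\phi-\beta\,\frac{(D\phi)^2}{\phi^2}\le\Big(C_3-\frac\beta{\phi^2}\Big)(D\phi)^2,\qquad C_3=\max_X\frac{|S\phi|}{(D\phi)^2}.$$
Choose $m>2C_2C_3/\beta$, take $\delta$ from Lemma 6.2, and let
$$Z=\{z:|z-f(c)|<\delta^\alpha\}.$$

Suppose that $n\ge0$, $f^{n+1}(x)\in Z$ and $Df^{n+1}(x)\ne0$. The points $y_i=\phi(f^i(x))$, $0\le i\le n$, form an orbit of $g$ which avoids $0$, and $|y_n|<\delta$ by (1). Differentiating $\phi\circ f^i=g^i\circ\phi$ gives $|D\phi(f^i(x))\,Df^i(x)|=\ell_i\,|D\phi(x)|$. The composition formula and Lemma 6.2 now yield
$$\begin{aligned}
Sf^{n+1}(x)&=\sum_{i=0}^nSf(f^i(x))\,(Df^i(x))^2\\
&\le(D\phi(x))^2\sum_{i=0}^n\Big(C_3-\frac\beta{y_i^2}\Big)\ell_i^2\\
&\le(D\phi(x))^2\Big(C_3-\frac{\beta m}{2C_2}\Big)\sum_{i=0}^n\ell_i^2 .
\end{aligned}$$
The last expression is negative, by the choice of $m$ and because $\ell_0=1$. □

## References

[dMvS] W. de Melo and S. van Strien, *One-Dimensional Dynamics*, Springer-Verlag, Berlin, 1993.

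[GSS] J. Graczyk, D. Sands and G. Świątek, Metric attractors for smooth unimodal maps, *Ann. of Math.* **159** (2004), 725–740.

[Guc] J. Guckenheimer, Sensitive dependence to initial conditions for one-dimensional maps, *Comm. Math. Phys.* **70** (1979), 133–160.

[Koz] O. S. Kozlovski, Getting rid of the negative Schwarzian derivative condition, *Ann. of Math.* **152** (2000), 743–762.

[KS] O. Kozlovski and D. Sands, Higher order Schwarzian derivatives in interval dynamics, *Fund. Math.* **206** (2009), 217–239.

[Mar] M. Martens, Distortion results and invariant Cantor sets of unimodal maps, *Ergodic Theory Dynam. Systems* **14** (1994), 331–349. Numbering as in arXiv:math/9211215.

[MMS] M. Martens, W. de Melo and S. van Strien, Julia–Fatou–Sullivan theory for real one-dimensional dynamics, *Acta Math.* **168** (1992), 273–318.

[Sin] D. Singer, Stable orbits and bifurcation of maps of the interval, *SIAM J. Appl. Math.* **35** (1978), 260–267.

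[SV] S. van Strien and E. Vargas, Real bounds, ergodicity and negative Schwarzian for multimodal maps, *J. Amer. Math. Soc.* **17** (2004), 749–782; erratum, ibid. **20** (2007), 267–268.

[Tod] M. Todd, Distortion bounds for $C^{2+\eta}$ unimodal maps, arXiv:math/0601564.
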